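# On the Complemented Subspaces of $L_p$ Which Contain $X_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2<p<\infty$ and $1/p+1/q=1$. We show that the identity of Rosenthal's space $X_p$ factors through an operator $T$ on $L_p$ if and only if $T^*$ preserves a copy of $\ell_s$ for some $q<s<2$. Thus a complemented subspace of $L_p$ contains $X_p$ complemented exactly when it has a quotient $\ell_r$ with $2<r<p$. We also prove that a complemented subspace of $X_p$ is either isomorphic to $X_p$ or is an extension of a Hilbert space by a subspace of $\ell_p$. In the second case every subspace of its dual is Hilbertian or contains $\ell_q$. An example shows that this last conclusion does not extend from $X_p$ to $L_p$.

## 0. Introduction

The space $X_p$ of Rosenthal [R] is complemented in $L_p$ and embeds into $\ell_p\oplus\ell_2$. Johnson and Odell [JO2] proved that a complemented subspace of $X_p$ with an unconditional basis is isomorphic to $\ell_2$, $\ell_p$, $\ell_p\oplus\ell_2$ or $X_p$. Without assuming a basis, Alspach [A, Theorem 1.3] characterized the complemented subspaces of $X_p$ which contain $X_p$ complemented. His condition asks for vectors, far out along the basis, whose 2-norm is matched to the weight of a part of their support. When it fails, each vector far out can be split, nonlinearly, into a part with large ratio of 2-norm to $p$-norm and a part with small ratio [A, Remark 1.4]. More recently Konstantos and Motakis [KM] showed that the identity of $X_p$ factors through every operator on $X_p$ with large diagonal.

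We strengthen Alspach's theorem in two ways. Theorem 1.4 replaces projections on $X_p$ by arbitrary operators on $L_p$, and gives a criterion which is purely isomorphic. Theorem 2.3 gives a linear description of the other case: a complemented subspace of $X_p$ is not isomorphic to $X_p$ exactly when it has a Hilbertian quotient whose kernel embeds into $\ell_p$. We do not decide here whether this kernel must be complemented. We do obtain the list of Johnson and Odell, with no assumption about bases, at every exponent strictly between two at which the projection is bounded (Theorem 2.4).

The closest earlier result to Theorem 1.4 is due to Johnson and Schechtman [JS, Theorem 4]. They proved that if an operator on $L_q$ preserves no copy of $\ell_q$, then each subspace on which it is an isomorphism embeds into $L_s$ for all $s<2$. They also showed that such a subspace need not be Hilbertian. For subspaces not containing $\ell_q$, Theorem 1.4 finds the necessary and sufficient hypothesis for their conclusion. Section 3 shows that $s=2$ cannot be reached even for projections. As in [JS], we change density and then treat the bounded and the highly peaked parts of a function separately.

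Scalars are real, $2<p<\infty$, $q=p'$, and $t'$ is the exponent conjugate to $t$. We write $L_t=L_t(\mu)$, where $\mu$ is a separable nonatomic probability. The symbol $1_A$ also denotes multiplication by $1_A$. An operator *preserves* $F$ if it is an isomorphism on some subspace isomorphic to $F$. Finite dimensional spaces count as Hilbertian.

Regard a sequence $\omega$ in $(0,1]$ as a measure on $\mathbb N$, and put $X_p(\omega)=L_p(\omega)\cap L_2(\omega)$ with the maximum of the two norms. After rescaling the basis this is $X_{p,w}$, where $\omega_n=w_n^{2p/(p-2)}$. It is isomorphic to $X_p$ if $\sum_{\omega_n<\epsilon}\omega_n=\infty$ for every $\epsilon>0$. In that case its dual is $X_q=L_q(\omega)+L_2(\omega)$, the Orlicz space over $\omega$ given by $\Phi(u)=\min\{u^2,|u|^q\}$.

Besides standard facts from [LT], we use the following results.

**(F1)** [R] Let $(h_n)$ be independent symmetric variables with values $0,\pm1$ and $\mu\{h_n\ne0\}=\omega_n$. For $2<t<\infty$ their closed span in $L_t$ is naturally isomorphic to $X_t(\omega)$, and the orthogonal projection onto it is bounded on $L_t$. Each $X_t(\omega)$ is isomorphic to a complemented subspace of $X_t$.

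**(F2)** [JJ], [JO2] An operator on $L_p$ becomes bounded on $L_2$ after a change of density. An operator on $X_p$ is bounded for the norm of $L_2(\omega)$ in a suitable representation $X_p=X_p(\omega)$.

**(F3)** [JO2] A complemented subspace of $X_p$ which contains $X_p$ complemented is isomorphic to $X_p$.

**(F4)** [KP], [JO1] Let $t>2$. On a copy of $\ell_2$ in $L_t$ the norms of $L_t$ and $L_2$ are equivalent. A subspace of $L_t$ with no copy of $\ell_2$ embeds into $\ell_t$. If it is also complemented, it is finite dimensional or isomorphic to $\ell_t$.

**(F5)** [KP], [ER] If $F\subset L_q$ contains no copy of $\ell_q$, then $\sup\{\|1_Ex\|_q:x\in B_F\}\to0$ as $\mu(E)\to0$.

## 1. Operators on $L_p$ through which the identity of $X_p$ factors

We first give a condition which plays the role of the one in [A] and makes sense in $L_p$. In the next two propositions $T$ has norm at most $M$ on $L_2$ and on $L_p$, and hence on the spaces between them.

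Call a set $B$ of positive measure *$c$-charged* if there is an $f$ with
$$|f|\le1_B\qquad\text{and}\qquad\mu\{|Tf|\ge c\}\ge c\mu(B).$$
The condition on $T$ is the following.

$(*)$ *There is a $c>0$ such that for every $\eta>0$ there are finitely many disjoint $c$-charged sets, each of measure less than $\eta$, whose union has measure at least $c$.*

Suppose that $|f|\le1_B$, $\mu(B)\le b$ and $\mu\{|Tf|\ge c\}\le cb$. Use the $L_2$ bound where $|Tf|<c$, and Hölder's inequality and the $L_p$ bound elsewhere. This gives
$$\|Tf\|_t^t\le\big(M^2c^{t-2}+M^tc^{1-t/p}\big)\,b\qquad(2<t<p).\tag{1.1}$$

**Proposition 1.1.** *If $T$ satisfies $(*)$ and $2<t\le p$, then the identity of $X_t$ factors through $T:L_t\to L_t$.*

*Proof.* We claim that there is a $c_1>0$ such that for each $0<\beta\le1$ there are sequences $(F_j)$ and $(G_j)$, weakly null in $L_2$, with

a) $|F_j|\le1$ and $\limsup_j\int_EF_j^2\le\beta\mu(E)$ for every measurable $E$;

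b) $|G_j|\le2$ and $\|G_j\|_1\le2\beta$;

c) $\liminf_j\langle TF_j,G_j\rangle\ge c_1^2\beta$.

Fix $2<r<p$. Given $\eta$, take the sets $B_i$ from $(*)$ and functions $f_i$ which show that they are charged. Let the $\xi_i$ be independent, equal to each of $\pm1$ with probability $\beta/2$ and to $0$ otherwise. Put
$$F=\sum_i\xi_if_i,\qquad D=\bigcup_{\xi_i\ne0}B_i.$$
Averaging first over the signs, we get
$$\mathbb E\|TF\|_r^r\ge\beta\sum_i\|Tf_i\|_r^r\ge c^{r+2}\beta .$$
Since $\|TF\|_r\le M$, the event $\|TF\|_r^r\ge c^{r+2}\beta/2$ has probability bounded below independently of $\eta$.

For a fixed set $E$, the variable $\int_EF$ has mean $0$, and $\mu(D\cap E)$ has mean at most $\beta\mu(E)$. Both have variance at most $\eta$. Let $\eta\to0$ and apply Chebyshev's inequality to a countable dense family of sets $E$. We obtain a weakly null sequence of realizations $F_j$ satisfying a), with supports of measure at most $2\beta$, and with $\|TF_j\|_r^r\ge c^{r+2}\beta/2$.

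By (1.1) with $b=2\beta$, there is a $c_1\in(0,1)$, independent of $\beta$, such that $|TF_j|\ge c_1$ on a set of measure $c_1\beta$. Let $G_j'$ be the sign of $TF_j$ on that set and $0$ elsewhere. Pass to a subsequence for which $G_j'$ converges weakly to some $G$, and put $G_j=G_j'-G$. This proves the claim.

Now let $\omega_n=1/n$, so that $X_t(\omega)$ is isomorphic to $X_t$, and let $(\epsilon_n)$ decrease rapidly to $0$. We choose finite algebras $\mathcal F_n$ and two sequences $(u_n)$, $(v_n)$ of martingale differences with respect to them. At step $n$, take $F_j$ and $G_j$ for $\beta=\omega_n$ with $j$ large. Approximate them uniformly by simple functions, and subtract their conditional expectations on $\mathcal F_{n-1}$. These changes can be made as small as we wish in $L_\infty$. We can therefore arrange that
$$|u_n|\le2,\quad \mathbb E(u_n^2\mid\mathcal F_{n-1})\le2\omega_n,\quad |v_n|\le3,\quad\|v_n\|_1\le3\omega_n,$$
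$$\langle Tu_n,v_n\rangle\ge c_1^2\omega_n/2,\qquad|\langle Tu_m,v_n\rangle|\le\epsilon_{\max\{m,n\}}\quad(m\ne n).$$

Put $Ua=\sum a_nu_n$ and $Vg=(\langle g,v_n\rangle/\omega_n)_n$. Burkholder's inequality [B] gives
$$\|Ua\|_t\le C_t\Big\|\Big(\sum a_n^2\,\mathbb E(u_n^2\mid\mathcal F_{n-1})\Big)^{1/2}\Big\|_t+C_t\Big(\sum|a_n|^t\|u_n\|_t^t\Big)^{1/t},$$
so $U:X_t(\omega)\to L_t$ is bounded.

The $v_n$ are orthogonal and $\|v_n\|_2^2\le9\omega_n$. Thus $V$ has norm at most $3$ from $L_2$ to $L_2(\omega)$, and also from $L_\infty$ to $\ell_\infty$. By interpolation, $V:L_t\to X_t(\omega)$ is bounded.

The diagonal entries of $VTU$ are at least $c_1^2/2$. Its off-diagonal part has arbitrarily small nuclear norm if $(\epsilon_n)$ is chosen small enough. Hence $VTU$ is invertible. ∎

When $(*)$ fails, $T$ is small on peaked functions which avoid one fixed small set.

**Proposition 1.2.** *Suppose that $T$ does not satisfy $(*)$. Given $\delta>0$ and finitely many exponents $t\in(2,p)$, there are a set $A$ with $\mu(A)\le\delta$ and constants $\eta,C>0$ such that, for each of these $t$,*

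a) $\|T1_{A^c}f\|_t\le\delta\|f\|_t$ *whenever* $\mu(\operatorname{supp}f)<\eta$;

b) $\|T1_{A^c}f\|_t\le\delta\|f\|_t+C\|f\|_2$ *for all* $f\in L_t$;

c) $\|1_{A^c}T^*g\|_{t'}\le\delta\|g\|_{t'}+C\|T^*g\|_q$ *for all* $g\in L_{t'}$.

*Proof.* Let $0<c\le\delta$ and take an $\eta$ for which the assertion in $(*)$ fails. Let $A$ be the union of a maximal disjoint family of $c$-charged sets of measure less than $\eta$. The family is countable and $\mu(A)\le c$. No subset of $A^c$ of measure less than $\eta$ is $c$-charged.

Choose $2<t_1<t_2<p$ with all the given exponents in $(t_1,t_2)$. Let $B\subset A^c$ with $\mu(B)<\eta$. By (1.1),
$$\|T1_{B\cap E}\|_{t_i}\le\gamma(c)\,\mu(E)^{1/t_i}\qquad(i=1,2)$$
for all $E$, where $\gamma(c)\to0$ as $c\to0$. The restricted type interpolation theorem [SW] bounds the norm of $T1_B$ on $L_t$ by a constant, independent of $B$ and $c$, times $\gamma(c)$. This gives a) when $c$ is small.

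For b), split $f$ at the height $2\eta^{-1/2}\|f\|_2$ and apply a) to the upper part.

For c), put $\lambda=2\eta^{-1/q}\|T^*g\|_q$ and $B=A^c\cap\{|T^*g|>\lambda\}$. Then $\mu(B)<\eta$, so the dual of a) gives $\|1_BT^*g\|_{t'}\le\delta\|g\|_{t'}$. On $A^c\setminus B$ we have $|T^*g|\le\lambda$. ∎

For a finite sequence $x=(x_i)$ of functions, let $|x|_s$ be the function $(\sum|x_i|^s)^{1/s}$. Operators act on such sequences term by term.

**Lemma 1.3.** *Let $q<s\le2$ and let $S$ be an operator on $L_q$. Suppose that for every $\delta>0$ there are a set $A$ with $\mu(A)\le\delta$ and a constant $C$ such that*
$$\big\|1_{A^c}|Sy|_s\big\|_q\le\delta\big\||y|_s\big\|_\infty+C\Big(\sum\|y_i\|_q^s\Big)^{1/s}\tag{1.2}$$
*for all finite sequences $y$ in $L_\infty$. If $F\subset L_q$ contains no copy of $\ell_q$ and $S$ is an isomorphism on $F$, then $F$ embeds into $L_s$.*

*Proof.* Let the $\theta_i$ be independent symmetric $s$-stable variables with $\mathbb E|\theta_i|^q=1$. Then
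$$\big\||x|_s\big\|_q^q=\mathbb E\Big\|\sum\theta_ix_i\Big\|_q^q.$$
So if $a$ and $b$ are linear maps from a subspace into $L_q$ with $\|az\|_q\le K\|bz\|_q$, then $\||ax|_s\|_q\le K\||bx|_s\|_q$ for every finite sequence $x$ in that subspace.

We may assume that $\|S\|\le1$ and that $\|Sz\|_q\ge4\epsilon\|z\|_q$ on $F$, where $\epsilon>0$. Apply (F5) to $F$ and $SF$ to find $\delta_0>0$ such that
$$\|1_Ez\|_q\le\epsilon\|z\|_q,\qquad\|1_ESz\|_q\le\epsilon\|z\|_q\qquad(z\in F,\ \mu(E)\le\delta_0).$$
Put $\Lambda=\delta_0^{-1/q}$, and take $A$ and $C$ for $\delta=\min\{\delta_0,\epsilon/\Lambda\}$.

Let $x$ be a finite sequence in $F$ with $\||x|_s\|_q=1$. The set $E=\{|x|_s>\Lambda\}$ has measure at most $\delta_0$. With $y=1_{E^c}x$ we get
$$\begin{aligned}4\epsilon\le\big\||Sx|_s\big\|_q&\le\big\|1_A|Sx|_s\big\|_q+\big\||S1_Ex|_s\big\|_q+\big\|1_{A^c}|Sy|_s\big\|_q\\&\le3\epsilon+C\Big(\sum\|x_i\|_q^s\Big)^{1/s}.\end{aligned}$$
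Hence $\||x|_s\|_q\le(C/\epsilon)(\sum\|x_i\|_q^s)^{1/s}$ for all finite sequences in $F$. By Maurey's factorization theorem [M], this inequality implies that the inclusion $F\subset L_q$ factors through $L_s$. ∎

We can now prove the characterization.

**Theorem 1.4.** *For an operator $T$ on $L_p$ the following are equivalent.*

1) *The identity of $X_p$ factors through $T$.*
2) *$T^*$ preserves $\ell_s$ for every $q<s<2$.*
3) *$T^*$ preserves $\ell_s$ for some $q<s<2$.*
4) *$T^*$ is an isomorphism on a subspace of $L_q$ which contains no copy of $\ell_q$ and, for some $q<s<2$, does not embed into $L_s$.*

*If $T$ is bounded on $L_2$, they are also equivalent to $(*)$.*

*Proof.* By (F2) we may assume that $T$ is bounded on $L_2$. Proposition 1.1 shows that $(*)$ implies 1).

If 1) holds, then $T^*$ preserves $X_q$. To get 2) we recall why $X_q$ contains $\ell_s$. Take $\omega(j,n)=4^{-j}$ for $j\ge0$ and $n\ge1$, and let $e_{j,n}$ be the unit vectors. The vectors $\sum_j4^{j/s}e_{j,n}$ span the Orlicz sequence space of the function $\sum_j4^{-j}\Phi(4^{j/s}a)$. This function is comparable to $|a|^s$ for $|a|\le1$.

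Clearly 2) implies 3), and 3) implies 4) because $\ell_s$ does not embed into $L_{s_1}$ when $s<s_1<2$.

Finally suppose that $(*)$ fails, and let $q<s<2$. Proposition 1.2 c), with $t=s'$, gives
$$\begin{aligned}\big\|1_{A^c}|T^*y|_s\big\|_q&\le\Big(\sum\|1_{A^c}T^*y_i\|_s^s\Big)^{1/s}\\&\le\delta\big\||y|_s\big\|_s+CM\Big(\sum\|y_i\|_q^s\Big)^{1/s}.\end{aligned}$$
Thus Lemma 1.3 applies to $T^*$, and 4) fails. ∎

Since $X_p$ is complemented in $L_p$, the equivalence of 1)–3) holds for operators on $X_p$ as well.

**Corollary 1.5.** *A complemented subspace of $L_p$ contains $X_p$ complemented if and only if it has $\ell_r$ as a quotient for some, equivalently for every, $2<r<p$.*

*Proof.* Apply Theorem 1.4 to a projection onto the subspace. ∎

The next consequence is an analogue for $X_q$ of a theorem about copies of $L_q$ in [JMST]. It is false with $p$ in place of $q$, because $X_p$ embeds into $\ell_p\oplus\ell_2$.

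**Corollary 1.6.** *Every subspace of $L_q$ isomorphic to $X_q$ contains a copy of $X_q$ which is complemented in $L_q$.*

*Proof.* Let $S$ be a projection of $L_q$ onto a copy of $X_q$, followed by an isomorphism onto the given subspace. Then $S$ preserves $\ell_s$ for $q<s<2$. By Theorem 1.4 and duality, $VSU$ is the identity of $X_q$ for some $U$ and $V$. The range of the projection $SUV$ is the required copy. ∎

## 2. Complemented subspaces of $X_p$ which are not isomorphic to $X_p$

In this section $X$ is the range of a projection of infinite rank on $X_p(\omega)$ which is bounded for the norm of $L_2(\omega)$. By (F2), every infinite dimensional complemented subspace of $X_p$ has this form.

Identify $X_p(\omega)$ with the span of the variables $h_n$ in (F1), and compose with the orthogonal projection. We obtain a projection $P$ of $L_p$ onto $X$ which has norm at most some $M$ on every $L_t$, $2\le t\le p$. The space $X^{(t)}=P(L_t)$ is the closure of $X$ in $X_t(\omega)$.

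The only further property of the $h_n$ which we need is this.

**Lemma 2.1.** *Let $2<r<t\le p$ and let $(x_j)$ be weakly null in $X^{(t)}$. Then for every measurable set $A$,*
$$\|1_Ax_j\|_r^r-\mu(A)\|x_j\|_r^r\to0.$$

*Proof.* After a perturbation which tends to $0$ in $L_t$, we may assume that $x_j$ is measurable for $\mathcal T_j=\sigma(h_n:n>N_j)$, where $N_j$ increases to infinity. The difference is then
$$\int\big(\mathbb E(1_A\mid\mathcal T_j)-\mu(A)\big)|x_j|^r.$$
By the zero-one law and reverse martingale convergence, the first factor tends to $0$ in $L_{(t/r)'}$. The second is bounded in $L_{t/r}$. ∎

We now make the splitting of [A, Remark 1.4] linear, at the cost of working in $L_r$ with $r<p$.

**Proposition 2.2.** *Suppose that $P$ does not satisfy $(*)$, and let $2<r<p$. There is a projection $\Pi$ on $L_r$, with range $H\subset X^{(r)}$, such that*

a) *the norms of $L_r$ and $L_2$ are equivalent on $H$;*

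b) *$\Pi(X)=H$;*

c) *every weakly null sequence in $X^{(r)}\cap\ker\Pi$ tends to $0$ in $L_2$.*

*Proof.* Fix $2<r_0<r$. Apply Proposition 1.2 to $P$, the exponents $r_0$ and $r$, and a small $\delta$. Put $S=P1_{A^c}$, so that
$$S^2-S=-P1_AS.$$
We first show that this operator has small essential norm on $L_t$ for $t=r_0$ and $t=r$.

Let $(f_j)$ be weakly null in the unit ball of $L_t$. Write $f_j=g_j+k_j$, where $k_j$ is the part of $f_j$ on which $|f_j|>2\eta^{-1/t}$. By Proposition 1.2 a), $\|Sk_j\|_t\le\delta$.

Passing to a subsequence, assume that the uniformly bounded sequence $(g_j)$ converges weakly in $L_p$ to $g$. Then $k_j\to-g$ weakly in $L_t$, so $\|Sg\|_t\le\delta$. The sequence $S(g_j-g)$ is weakly null in $X$ and has norm at most $2M$ in $L_t$. Lemma 2.1 now gives
$$\limsup_j\|1_ASf_j\|_t\le2\delta+2M\delta^{1/t}.$$

The essential norm of an operator $R$ on $L_t$ is at most twice the supremum of $\limsup\|Rf_j\|_t$ over such sequences. To see this, consider $R(I-\mathbb E_n)$, where the $\mathbb E_n$ are conditional expectations of finite rank tending strongly to $I$. Hence $\|S^2-S\|_{\rm ess}\le\epsilon$ on both spaces, where $\epsilon\to0$ as $\delta\to0$.

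Complexify. For small $\epsilon$, the essential spectrum of $S$ lies in the discs of radius $2\epsilon$ about $0$ and $1$. Outside these discs the spectrum consists of isolated points. Choose a circle $\Gamma$ with center $1$ and radius between $1/3$ and $1/2$ which misses the spectrum on both $L_{r_0}$ and $L_r$. Put
$$\Pi=\frac1{2\pi i}\int_\Gamma(z-S)^{-1}\,dz.$$
This is a real projection on both spaces, and the two definitions agree on $L_r$. Since $0$ is outside $\Gamma$, the range $H=\Pi(L_r)$ lies in $S(L_r)\subset X^{(r)}$.

We have
$$(z-S)(z-1+S)=z^2-z-(S^2-S),\qquad\frac1{2\pi i}\int_\Gamma\frac{z-1+S}{z^2-z}\,dz=S.$$
On $\Gamma$ we also have $|z^2-z|\ge2/9$. A Neumann series in the Calkin algebra shows that $\|\Pi-S\|_{\rm ess}\le C_M\epsilon$. Fix $\delta$ so small that $\delta<1/4$, $M\delta^{1/r_0}<1/4$, and $\|\Pi-S\|_{\rm ess}<1/4$ on both spaces.

If a) fails, there are $x_j\in H$ with $\|x_j\|_r=1$ and $\|x_j\|_2\to0$. They are weakly null. Proposition 1.2 b) gives the contradiction
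$$1=\|\Pi x_j\|_r\le\|Sx_j\|_r+\tfrac14+o(1)\le\delta+\tfrac14+o(1).$$

For b), let $Q=\Pi|_X:X\to H$. Its range is dense, because $X$ is dense in $X^{(r)}$. If $Q$ is not onto, there are norm one functionals $\phi_j\in H^*$ with $\|Q^*\phi_j\|\to0$. They are weakly null, since $Q^*$ is injective.

The functions $g_j=\phi_j\circ\Pi\in L_{r'}$ are weakly null and have norm at least $1$. They satisfy $\Pi^*g_j=g_j$ and $\|P^*g_j\|_q\to0$. Since $S^*=1_{A^c}P^*$, Proposition 1.2 c) gives
$$\|g_j\|_{r'}\le\|S^*g_j\|_{r'}+\tfrac14\|g_j\|_{r'}+o(1)\le\big(\delta+\tfrac14\big)\|g_j\|_{r'}+o(1).$$
This is again a contradiction.

For c), let $(x_j)$ be such a sequence. Then
$$x_j=Px_j=(S-\Pi)x_j+P1_Ax_j.$$
By Lemma 2.1,
$$\|x_j\|_{r_0}\le\big(\tfrac14+M\delta^{1/r_0}\big)\|x_j\|_{r_0}+o(1).$$
Thus $\|x_j\|_{r_0}\to0$. ∎

**Theorem 2.3.** *For an infinite dimensional complemented subspace $X$ of $X_p$ the following are equivalent.*

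1) *$X$ is not isomorphic to $X_p$.*
2) *No $\ell_r$ with $2<r<p$ is a quotient of $X$.*
3) *$X$ has a closed subspace $Y$ which embeds into $\ell_p$ and for which $X/Y$ is Hilbertian.*
4) *Every closed subspace of $X^*$ is Hilbertian or contains a copy of $\ell_q$.*

*Proof.* The equivalence of 1) and 2) follows from Corollary 1.5 and (F3).

Condition 4) implies 2), since for $q<s<2$ the space $\ell_s$ is not Hilbertian and contains no copy of $\ell_q$.

Suppose that 3) holds and that $\pi:X\to\ell_r$ is onto, where $2<r<p$. By Pitt's theorem $\pi|_Y$ is compact. Hence the images under $\pi^*$ of the unit vectors of $\ell_{r'}$ have distance to $Y^\perp$ tending to $0$. A subsequence of them is then equivalent to a sequence in the Hilbertian space $Y^\perp$, which is impossible. So 3) implies 2).

Now assume 1). By Proposition 1.1 and (F3), $P$ does not satisfy $(*)$. Take $\Pi$ and $H$ from Proposition 2.2 and put $Y=X\cap\ker\Pi$. By a) and b), $X/Y$ is Hilbertian. By c) and (F4), $Y$ contains no copy of $\ell_2$ and so embeds into $\ell_p$. This is 3).

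To prove 4), we verify (1.2) for the operator $P^*$, with $s=2$ and $A=\emptyset$. This suffices by Lemma 1.3, since $P^*$ is the identity on $P^*(L_q)\cong X^*$.

The operator $\Pi P:L_p\to H$ is onto, so the range $H_1$ of its adjoint is a closed Hilbertian subspace of $L_q$. By c), the operator $(I-\Pi)P:L_p\to L_2$ is compact. Taking adjoints, we have on $L_2$
$$P^*=W+K,\qquad W(L_2)\subset H_1,\qquad K:L_2\to L_q\ \text{compact}.$$
Given $\delta>0$, write $K=K_1+K_2$, where $\|K_1\|\le\delta$ and $K_2=K\mathbb E_n$ for a conditional expectation $\mathbb E_n$ of finite rank. Then $K_2$ has finite rank and is bounded on $L_q$.

For a finite sequence $z$ in $L_q$, put
$$\alpha(z)=\Big(\operatorname{Ave}_\pm\Big\|\sum\pm z_i\Big\|_q^2\Big)^{1/2},\qquad\sigma(z)=\Big(\sum\|z_i\|_q^2\Big)^{1/2}.$$
By the Khintchine–Kahane inequalities, $\alpha(z)$ is equivalent to $\||z|_2\|_q$.

Let $y$ be a finite sequence in $L_\infty$. Both $\alpha(K_1y)$ and $\sigma(K_1y)$ are at most $\delta\||y|_2\|_\infty$. Both $\alpha(K_2y)$ and $\sigma(K_2y)$ are at most $C_\delta\,\sigma(y)$. If $d$ is the Banach–Mazur distance from $H_1$ to a Hilbert space, then
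$$\alpha(Wy)\le d\,\sigma(Wy)\le d\big(M\sigma(y)+\sigma(K_1y)+\sigma(K_2y)\big).$$
Consequently
$$\alpha(P^*y)\le(d+1)\delta\big\||y|_2\big\|_\infty+C_\delta'\,\sigma(y).$$
Since $d$ does not depend on $\delta$, this is (1.2). ∎

For exponents below $p$ we get a complete classification.

**Theorem 2.4.** *Let $X$ be the range of a projection of infinite rank on $X_p(\omega)$ which is bounded for the norm of $L_2(\omega)$. For every $2<r<p$, the closure of $X$ in $X_r(\omega)$ is isomorphic to $\ell_2$, $\ell_r$, $\ell_r\oplus\ell_2$ or $X_r$.*

*Proof.* If $P$ satisfies $(*)$, then $X^{(r)}$ contains $X_r$ complemented by Proposition 1.1. It is therefore isomorphic to $X_r$ by (F1) and (F3).

Otherwise Proposition 2.2 gives
$$X^{(r)}=H\oplus\big(X^{(r)}\cap\ker\Pi\big).$$
The first summand is Hilbertian. The second is complemented in $L_r$ and contains no copy of $\ell_2$. By (F4) it is finite dimensional or isomorphic to $\ell_r$. ∎

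**Remark 2.5.** The space $X$ in Theorem 2.3 is isomorphic to $\ell_2$, $\ell_p$ or $\ell_p\oplus\ell_2$ exactly when $Y$ is complemented. One direction follows from (F4). For the other, the quotient map is compact on the $\ell_p$ summand. On the Hilbertian summand it therefore has closed range of finite codimension, and this yields a right inverse.

**Remark 2.6.** A complemented subspace of $L_p$ which contains no copy of $\ell_p(\ell_2)$ is isomorphic to a complemented subspace of $X_p$; see [HOS, Section 8]. Thus every complemented subspace of $L_p$ contains $\ell_p(\ell_2)$, is isomorphic to $X_p$, or satisfies 3) of Theorem 2.3.

## 3. A complemented subspace of $L_q$ which contains no $X_q$ and fails the Kadec–Pełczyński alternative

Let $Z$ be a complemented subspace of $L_q$ which does not contain $X_q$. By Theorem 1.4, a subspace of $Z$ with no copy of $\ell_q$ embeds into $L_s$ for all $s<2$. By Theorem 2.3, it is Hilbertian if $Z$ is complemented in $X_q$. We show that this stronger conclusion is false in general. The corresponding example in [JS] is an operator which preserves no $\ell_q$; here we need a projection.

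**Theorem 3.1.** *There is a complemented subspace $Z$ of $L_q$ such that*

a) *$Z$ contains no $\ell_s$ with $q<s<2$, and hence no copy of $X_q$;*

b) *$Z$ has a subspace which is not Hilbertian and contains no copy of $\ell_q$.*

*Proof.* We start with an analytic family of idempotent matrices. For $i,k\in\mathbb Z$ put
$$v_i(\zeta)=e^{-(i-\zeta)^2},\qquad\Theta=\sum_iv_i^2,\qquad\pi_{ik}=v_iv_k/\Theta.$$
The function $\Theta$ is entire, periodic, and positive on $\mathbb R$. So it is bounded away from $0$ on some strip $|\operatorname{Im}\zeta|<\theta$. On this strip $(\pi_{ik})$ is idempotent and
$$|\pi_{ik}(\zeta)|\le Ce^{-(i-\operatorname{Re}\zeta)^2-(k-\operatorname{Re}\zeta)^2}\le Ce^{-(i-k)^2/2}.\tag{3.1}$$

The function $\psi(z)=\frac{2\theta}\pi\log\frac{1+z}{1-z}$ maps the unit disc onto the strip. For $m\ge0$ put
$$\varphi^m_{ik}(z)=\pi_{ik}(m+\psi(z)).$$
These functions have real Taylor coefficients. For fixed $i$ and $k$ they tend to $0$ uniformly on compact subsets of the disc as $m\to\infty$. Let $z_m\in(-1,0]$ solve $m+\psi(z_m)=0$.

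Represent $X_q$ with $\omega(j,n)=4^{-j}$, $j\ge0$, $n\ge1$. The vectors $u_{j,n}=2^je_{j,n}$ are orthonormal in $L_2(\omega)$. Divide the values of $j$ into consecutive finite intervals $J_0=\{0\},J_1,J_2,\dots$, whose lengths will be chosen below.

On the coordinates with $j\in J_m$, let $S_m$ be the nilpotent shift $u_{j,n}\mapsto u_{j+1,n}$, which sends the vectors with $j=\max J_m$ to $0$. Its norm on $L_q(\omega)$ is at most $\rho=2^{1-2/q}<1$. For a bounded analytic $\varphi$, von Neumann's inequality and Cauchy's estimates give
$$\|\varphi(S_m)\|_{L_2(\omega)}\le\|\varphi\|_\infty,\qquad\|\varphi(S_m)\|_{L_q(\omega)}\le C_q\sup_{|z|=\sqrt\rho}|\varphi(z)|.\tag{3.2}$$

Let $D_{ik}=\bigoplus_m\varphi^m_{ik}(S_m)$. By (3.1) and (3.2), its norm on $X_q$ is at most $Ce^{-(i-k)^2/2}$, with $C$ independent of the intervals. The map $\varphi\mapsto\varphi(S_m)$ is multiplicative. Hence $P=(D_{ik})$ is a bounded projection on $\ell_q(\mathbb Z;X_q)$, a space which is complemented in $L_q$. Let $Z$ be the range of $P$.

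To prove a), fix $i$, $k$ and $\epsilon>0$. All but finitely many blocks of $D_{ik}$ have norm at most $\epsilon$ on $L_q(\omega)$. On the coordinates of the remaining blocks, the norm of $L_p(\omega)$ is dominated by that of $L_2(\omega)$. Therefore
$$\|D_{ik}^*x\|_{X_p}\le\epsilon\|x\|_{X_p}+C_\epsilon\|x\|_{L_2(\omega)}.$$
By Pitt's theorem $D_{ik}^*$ does not preserve $\ell_p$, so the identity of $X_p$ does not factor through it. By Theorem 1.4, $D_{ik}$ preserves no $\ell_s$ with $q<s<2$.

Suppose that $F\subset Z$ is isomorphic to such an $\ell_s$. For $x\in F$ we have $x_i=\sum_kD_{ik}x_k$, and this series of operators converges in norm. Each term is strictly singular on $F$, so each coordinate map $x\mapsto x_i$ is strictly singular on $F$. A gliding hump argument in the $\ell_q$ sum now gives a copy of $\ell_q$ in $F$. This is impossible, and a) is proved.

For b), suppose that $m\ge1$ and that $J_m$ has $N+1$ elements, numbered $0,\dots,N$. Let $x_m$ be the vector $(z_m^{N-j})_{j=0}^N$, normalized in $\ell_2(J_m)$. We let $S_m$ act on $\ell_2(J_m)$ as the same shift. Before normalization, the $j$th coordinate of $\varphi(z_m)x_m-\varphi(S_m)x_m$ is
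$$z_m^{N-j}\sum_{l>j}\widehat\varphi(l)z_m^l.$$
Consequently
$$\|\varphi(S_m)x_m-\varphi(z_m)x_m\|_2\le\epsilon_m\|\varphi\|_\infty,\qquad\epsilon_m=\frac{\sqrt{N+1}\,|z_m|^{N+1}}{1-|z_m|}.\tag{3.3}$$
By choosing the lengths we can make $\epsilon=(\sum_m\epsilon_m^2)^{1/2}$ as small as we wish. For $m=0$ take $x_0=1$; then (3.3) holds with $\epsilon_0=0$.

Let $(x(j))_{j\ge0}$ be the sequence which equals $x_m$ on $J_m$, and put
$$f_n=\sum_jx(j)u_{j,n}.$$
These vectors span in $X_q$ the Orlicz sequence space $F_0$ of the function
$$\Psi(a)=\sum_j4^{-j}\Phi\big(2^jx(j)a\big).$$
Put $\sigma(l)=\sum_{j\le l}x(j)^2\ge1$. If $2^{-l-1}<a\le2^{-l}$, the terms of $\Psi(a)$ with $j\le l$ add up to $a^2\sigma(l)$, and the others to at most $Ca^2$. Thus $\Psi(a)$ is comparable to $a^2\sigma(l)$.

Since $\sigma(l)\to\infty$, the symmetric basis $(f_n)$ is not equivalent to the basis of $\ell_2$. So $F_0$ is not Hilbertian.

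Since $\sigma(l+h)\le(1+h)\sigma(l)$, for each $s<2$ we have
$$\Psi(\lambda a)\le C_s\lambda^s\Psi(a)\qquad(0<\lambda,a\le1).$$
Normalized blocks of $(f_n)$ therefore have an upper $\ell_s$ estimate. So $F_0$ contains no copy of $\ell_q$.

It remains to embed $F_0$ into $Z$. Let $f=\sum a_nf_n$. Restricting to $j=0$ shows that $\|f\|\ge\|a\|_2$. Since $\varphi_{ik}^m(z_m)=\pi_{ik}(0)$ for every $m$, (3.1) and (3.3) give
$$\|D_{ik}f-\pi_{ik}(0)f\|_{X_q}\le C\epsilon\,e^{-(i-k)^2/2}\|f\|.$$
The map $\iota f=(v_i(0)f)_{i\in\mathbb Z}$ is bounded and satisfies $\|\iota f\|\ge\|f\|$. Also $\sum_k\pi_{ik}(0)v_k(0)=v_i(0)$. Summing the last estimate against $v_k(0)$, we obtain
$$\|P\iota f-\iota f\|\le C'\epsilon\|f\|.$$
For small $\epsilon$, the map $P\iota$ is therefore an isomorphism of $F_0$ into $Z$. ∎
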